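\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defintro}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gal}{\mathit{Gal}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Tan}{\mathcal{T}\!\mathit{an}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\thmref}[1]{\medskip\noindent\textbf{Theorem~\ref{#1}.} }

\title{A short computation of the Galois groupoid of $P_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Casale's theorem that the Galois groupoid of the first Painlev\'e equation is the groupoid of all transformations preserving its transverse area form. A single weight argument in a polynomial ring in five variables replaces the three resolvent systems of the original proof, and Cartan's classification is not used. The irreducibility of the foliation follows.
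\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

B.~Malgrange \cite{Malgrange} attached to a singular foliation $\F$ an object which plays the part of a Galois group. The flows of the local holomorphic vector fields tangent to $\F$ generate a pseudogroup $\Tan(\F)$. As a rule it cannot be defined by algebraic partial differential equations. The pseudogroups which can be so defined are formalized by Malgrange's Lie $\D$-groupoids.

\begin{defintro}
The Galois groupoid $\Gal(\F)$ is the least Lie $\D$-groupoid having the elements of $\Tan(\F)$ among its solutions.
\end{defintro}

\subsection{Statement of the results}

Put $p=y'$. The first Painlev\'e equation $P_1$, $y''=6y^2+x$, defines the foliation $\F$ of $\CC^3$ by the trajectories of
$$
X=\partial_x+p\,\partial_y+q\,\partial_p,\qquad q=6y^2+x .
$$
The form $\gamma=i_X(dx\wedge dy\wedge dp)$ is closed. We reprove the two theorems of G.~Casale's article \cite{Casale}.

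\thmref{main}\textit{The Galois groupoid of $P_1$ is the groupoid $\Inv(\gamma)$ of all germs $\Gamma$ of transformations of $\CC^3$ with $\Gamma^*\gamma=\gamma$.}

\thmref{irred}\textit{No nonconstant first integral of $X$ lies in a field obtained from $\CC(x,y,p)$ by finitely many elementary extensions.}

\medskip
Elementary extensions (Definition~\ref{elementary}) include algebraic extensions, extensions by solutions of linear systems, and extensions by a first integral of a foliation of codimension one.

\subsection{Earlier work}

P.~Painlev\'e \cite{Painleve} and J.~Drach \cite{Drach} attempted this computation before a sound definition existed. Casale's proof \cite{Casale} follows Drach's plan. By Cartan's analysis of the pseudogroups of the plane \cite{Cartan}, a groupoid smaller than $\Inv(\gamma)$ is intransitive, imprimitive or transversally affine. Each case leads to a resolvent system, and each system is excluded by its own expansion along the degeneration of $P_1$ to $y''=6y^2$.

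We know of no other proof for $P_1$. Cantat and Loray \cite{CL} treat $P_6$ by its monodromy. Casale and Weil \cite{CW} use variational equations along an algebraic solution, which $P_1$ does not have. The specialization theorem of Casale and Davy \cite{CD} and the recent classification of imprimitive Painlev\'e equations by Nogueira and Reis \cite{NR} both refer to \cite{Casale} for $P_1$.

The proof below borrows several ideas. Degeneration to an elliptic equation is the method of Drach and Casale; we freeze $x$ instead of deleting it, as in Boutroux's asymptotics \cite{Boutroux}. Weights were used to exclude invariant hypersurfaces in the work of Nishioka \cite{Nishioka88} and Umemura \cite{Umemura}, following Kolchin and Kovacic. Nishioka \cite{Nishioka93} proved that the variational equation $\xi''=12y\xi$ is irreducible, a result close to Proposition~\ref{first}(1). The description of the groupoid by first integrals on frame bundles is developed in \cite{CD}, and obstructions in the form of an inhomogeneous equation on a symmetric power of the variational equation appear in \cite{CW,NR}. The brackets in \S\ref{higher} are the classical ones behind Cartan's result. The growth comparison in Section~3 is Casale's.

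The simplification has two sources. The identity of Lemma~\ref{euler} shows that the first obstruction to deforming an integral of the frozen equation is just its weight. This settles the analogues of all three resolvent systems at once. A fixed vector argument then reaches every order of jets, with no structure equations and no Godbillon--Vey sequences.

\subsection{Organization of the article}

Section~1 reduces Theorem~\ref{main} to the absence of Darboux polynomials on spaces of transverse frames. Section~2 proves that there are none, and Section~3 deduces irreducibility. No result of the articles just discussed is used in the proofs. The main tools are Gauss's lemma, the Wronskian criterion, the Laurent series of $\wp$, the existence of fixed vectors for unipotent groups, and complete reducibility for $\SL_2$.

\section{The Galois groupoid and transverse frames}

We write $A=\CC[x,y,p]$ and $K=\CC(x,y,p)$, and $\varphi_t$ for the local flow of $X$.

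\subsection{What has to be proved}

Let $J^*_k$ be the variety of $k$-jets of invertible germs of transformations of $\CC^3$. A Lie $\D$-groupoid is defined by a radical ideal of regular functions on the $J^*_k$, and is determined by its formal solutions. Since $i_X\gamma=0$ and $d\gamma=0$, the flow of any field $fX$ preserves $\gamma$. Hence $\Gal(\F)\subset\Inv(\gamma)$. The opposite inclusion follows from the next statement, for all $k\ge2$.

\begin{itemize}
\item[$(Z_k)$] \textit{Let $\Omega\subset\CC^3$ be a nonempty open set. A regular function on $J^*_k$ which vanishes on the jets of the elements of $\Tan(\F|_\Omega)$ vanishes on the jet of every formal transformation preserving $\gamma$.}
\end{itemize}

As $\Omega$ is arbitrary, the singular hypersurface allowed in the definition of a $\D$-groupoid plays no role.

\subsection{Transverse frames}

Fix $k\geq 2$. Let $G$ be the group of $k$-jets of maps $g=(g_1,g_2):(\CC^2,0)\to(\CC^2,0)$, in the variables $s=(s_1,s_2)$, whose Jacobian determinant is $1$ modulo terms of degree $\ge k$. Then $G=\SL_2\ltimes U$, where $U$ is the unipotent group of jets tangent to the identity. In particular $G$ is connected. Put
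$$
\PP=\CC^3\times G,\qquad \OO=\CC[\PP]=A\otimes\CC[G],\qquad K[G]=K\otimes\CC[G].
$$
We view $(b,g)\in\PP$ as the jet of the map $s\mapsto b+(0,g(s))$.

The flow $\varphi_t$ permutes the planes $x=\text{const}$ and preserves $dy\wedge dp$ on them. So we can define $g_{b,t}\in G$ by $\varphi_t(b+(0,s))=\varphi_t(b)+(0,g_{b,t}(s))$, and the flow lifts to $\PP$:
$$
\Phi_t(b,g)=(\varphi_t(b),\,g_{b,t}\circ g).
$$
The generator of $\Phi_t$ is the derivation $D$ of $\OO$ which equals $X$ on $A$ and acts on the Taylor coefficients of $g$ by
\begin{equation}\label{D}
Dg=v(g),\qquad v(s)=(s_2,\ 12ys_1+6s_1^2).
\end{equation}
It extends to $K[G]$ and has two properties.
\begin{itemize}
\item[(a)] $D$ commutes with the right translations $g\mapsto g\circ h$, $h\in G$.
\item[(b)] Each element of $K[G]$ lies in a $D$-stable $K$-subspace of finite dimension.
\end{itemize}
For (b), give degree $j$ to the Taylor coefficients of order $j$, and note that \eqref{D} does not raise the degree.

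\subsection{A criterion}

The condition that we shall check is the following.
\begin{itemize}
\item[$(C_k)$] \textit{If $F\in\OO$ is nonzero and $DF=\lambda F$ with $\lambda\in A$, then $F\in\CC$.}
\end{itemize}

\begin{lemma}\label{simple}
Assume $(C_k)$. Then the only $D$-stable ideals of $K[G]$ are $0$ and $K[G]$, and the kernel of $D$ on $\CC(\PP)$ is $\CC$.
\end{lemma}

\begin{proof}
First, a nonzero $F\in K[G]$ with $DF\in KF$ lies in $K$. Indeed, after multiplication by an element of $K^*$, its coordinates in a basis of $\CC[G]$ are coprime elements of $A$. Then $DF/F\in A$, and $(C_k)$ applies.

Let $I\neq0$ be a $D$-stable ideal. By (b) it contains $K$-independent elements $f_1,\dots,f_m$, $m\ge1$, with $Df_i=\sum_j a_{ij}f_j$ and $a_{ij}\in K$. Choose $h_1,\dots,h_m\in G$ with $\det(f_i(h_j))\ne0$, and put
$$
\Delta(g)=\det\big(f_i(g\circ h_1^{-1}\circ h_j)\big).
$$
Then $\Delta(h_1)\neq0$, and $\Delta\in I$ because the entries of the first column are in $I$. By (a), $D\Delta=(\sum_i a_{ii})\Delta$. So $\Delta\in K^*$ and $I=K[G]$.

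Let $z\in\CC(\PP)$ be nonzero with $Dz=0$. The ideal $\{f\in K[G]: fz\in K[G]\}$ is nonzero and $D$-stable. Thus $z\in K[G]$, and so $z\in K$. Write $z=a/a'$ with $a,a'\in A$ coprime. Then $a$ divides $Da$ and $a'$ divides $Da'$, so both are constant.
\end{proof}

\begin{theorem}\label{criterion}
Condition $(C_k)$ implies $(Z_k)$.
\end{theorem}

\begin{proof}
\emph{Transverse directions.} We claim that the triples $(b,\varphi_t(b),g_{b,t})$, with $b\in\Omega$ and $t$ small, are Zariski dense in $\CC^3\times\CC^3\times G$. Let $Q$ be a regular function vanishing on them, and write
$$
Q(b,b',g'\circ g^{-1})=\sum_{i=1}^m a_i(b,g)\,F_i(b',g')
$$
with $a_i,F_i\in\OO$ and the $F_i$ independent over $\CC$. This expression vanishes for $(b',g')=\Phi_t(b,g)$. Differentiating at $t=0$ gives $\sum_i a_i\,D^jF_i=0$ for all $j\geq0$, on $\Omega\times G$ and hence on $\PP$. By Lemma~\ref{simple} the $F_i$ are independent over the constants of $(\CC(\PP),D)$, so their Wronskian is not zero. Hence all $a_i$ vanish, and $Q=0$.

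\emph{The direction of the leaves.} Consider the chart $c_b(t,s)=\varphi_t(b+(0,s))$ at $b$. Its Taylor coefficients are polynomials in $b$. So are those of its inverse, since its linear part has determinant $1$. In this chart $X=\partial_t$ and $\gamma=ds_1\wedge ds_2$. A formal transformation from $b$ to $b'$ which preserves $\gamma$ therefore has the form
\begin{equation}\label{chart}
c_{b'}\circ\big(\tau(t,s),\,g(s)\big)\circ c_b^{-1},
\end{equation}
where $g$ preserves area, $\tau(0)=0$ and $\partial_t\tau(0)\ne0$. Fix $\tau$. The $k$-jet of \eqref{chart} defines a morphism $\Psi_\tau:\CC^3\times\CC^3\times G\to J^*_k$. For $b\in\Omega$ and $a$ small, $\Psi_\tau(b,\varphi_a(b),g_{b,a})$ is the jet of
$$
\varphi_a\circ c_b\circ\big(\tau(t,s),\,s\big)\circ c_b^{-1}.
$$
The $k$-jets of the maps $(\tau(t,s),s)$ form a connected Lie group. Its Lie algebra consists of the jets of the fields $f(t,s)\partial_t$ with $f(0)=0$, so it is generated by the jets of their flows. Thus $\Psi_\tau(b,\varphi_a(b),g_{b,a})$ is the jet of an element of $\Tan(\F|_\Omega)$. If $Q$ is a function as in $(Z_k)$, the claim gives $Q\circ\Psi_\tau=0$. As $\tau$ is arbitrary, $(Z_k)$ follows.
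\end{proof}

\section{The Galois groupoid of $P_1$}

\begin{theorem}\label{main}
We have $\Gal(\F)=\Inv(\gamma)$.
\end{theorem}

By Theorem~\ref{criterion} it suffices to prove $(C_k)$ for every $k\ge2$. We begin with the subring $R=\CC[x,y,p,\xi,\eta]$ of $\OO$, where $(\xi,\eta)=\partial_{s_1}g(0)$. On $R$, formula \eqref{D} reads
$$
D=\delta+\partial_x,\qquad
\delta=p\,\partial_y+q\,\partial_p+\eta\,\partial_\xi+12y\xi\,\partial_\eta .
$$
Both $\delta$ and $\partial_x$ preserve the \emph{degree}, by which we now mean the degree in $(\xi,\eta)$. We also use the \emph{weight} defined by
$$
\begin{array}{c|ccccc}
 & x&y&p&\xi&\eta\\ \hline
\text{weight}&4&2&3&-3&-2
\end{array}
$$
The derivation $\delta$ raises the weight by $1$, and $\partial_x$ lowers it by $4$.

\subsection{The equation with $x$ frozen}

The derivation $\delta$ kills $x$, the energy $H$ and its variation $V$:
$$
H=\tfrac12p^2-2y^3-xy,\qquad V=p\eta-q\xi .
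$$
The weights of $H$ and $V$ are $6$ and $1$. Put $B=\CC[x,H,V]$.

\begin{lemma}\label{frozen}
If $Z\in R$, $f\in B$ and $\delta Z=f\xi$, then $f=0$ and $Z\in B$. In particular $\ker\delta=B$.
\end{lemma}

\begin{proof}
Since $p^2=4y^3+2xy+2H$, the ring $A$ is spanned over $\CC[x,H]$ by the $y^i$ and the $py^i$. Substitute $y=\wp(t)$ and $p=\wp'(t)$, where $\wp=t^{-2}+\cdots\in\CC[x,H]((t))$ is the Weierstrass series with invariants $-2x$ and $-2H$. Then $\delta$ becomes $d/dt$. The elements $y^i$ and $py^i$ have poles of the distinct orders $2i$ and $2i+3$. So each nonzero $a\in A$ has a pole of some order $m\geq0$, and $m=0$ only if $a\in\CC[x,H]$.

We may assume $Z$ homogeneous of degree $n$, and we use induction on $n$. If $n=0$, then $f=0$ and $\delta Z=0$. So $Z$ has no pole and lies in $\CC[x,H]$.

Let $n\geq1$, so that $f=cV^{n-1}$ with $c\in\CC[x,H]$. The derivation $\sigma=p\,\partial_\xi+q\,\partial_\eta$ commutes with $\delta$, because $\delta p=q$ and $\delta q=12yp$. It kills $A$ and $V$, and $\sigma\xi=p=\delta y$. Hence $\delta(\sigma Z-fy)=0$. By induction $\sigma Z-fy\in B$, and therefore $\sigma^2Z=0$. Over $K$ we can take $\xi$ and $V$ as linear coordinates, and then $\sigma=p\,\partial_\xi$. It follows that
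$$
Z=V^{n-1}(a\eta-b\xi).
$$
Here $a,b\in A$ by Gauss's lemma, since $p$ and $q$ are coprime. The equation $\delta Z=f\xi$ becomes
$$
b=\delta a,\qquad \delta^2a-12ya=-c .
$$
We have $\delta^2p=12yp$. Choose $e\in\CC[x,H]$ so that $\tilde a=a-ep$ does not involve the basis element $p$. Then $\delta^2\tilde a-12y\tilde a=-c$. If $\tilde a\neq0$, it has a pole of order $m\ne3$, $m\ge 0$. As $m(m+1)\neq12$, the series $\delta^2\tilde a-12y\tilde a$ then has a pole of order $m+2$, whereas $c$ has none. So $a=ep$, $b=eq$, $c=0$ and $Z=eV^n$.
\end{proof}

\begin{lemma}\label{euler}
If $F\in B$ is homogeneous of weight $w$, then modulo $\delta R$
$$
VF\equiv-4xF\xi,\qquad V\,\partial_xF\equiv-wF\xi .
$$
\end{lemma}

\begin{proof}
Expanding both sides, one checks that
\begin{align*}
V+4x\xi&=\delta\,(3p\xi-2y\eta),\\
yV-6H\xi&=\delta\,\big(2y^2\eta+\tfrac23x\eta-3yp\xi\big).
\end{align*}
(The first line equals $p\eta-6y^2\xi+3x\xi$, the second $yp\eta+(6y^3+5xy-3p^2)\xi$.) Since $\delta R$ is a $B$-module, the first congruence follows. Write $F$ as a polynomial in $x,H,V$, with partial derivatives $F_x,F_H,F_V$. From $\partial_xH=-y$ and $\partial_xV=-\xi$ we get
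$$
V\partial_xF=F_x\,V-F_H\,yV-VF_V\,\xi\equiv-(4xF_x+6HF_H+VF_V)\,\xi=-wF\xi
$$
by Euler's formula.
\end{proof}

\subsection{The first variational equation has no Darboux polynomial}

\begin{proposition}\label{first}
\begin{enumerate}
\item If $F\in R$ is nonzero and $DF=\lambda F$ with $\lambda\in A$, then $F\in\CC$.
\item There is no $F\in R$ with $DF=\xi^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Separate the components of different degrees. Both assertions then follow if we show that a nonzero $F$, homogeneous of degree $n$, is constant as soon as
\begin{equation}\label{eq}
DF=\lambda F+c\,\xi^3,\qquad \lambda\in A,\quad c\in\CC,\quad c=0\text{ unless }n=3 .
\end{equation}
Write $F=F_w+F_{w-1}+\cdots$ by decreasing weights, with $F_w\neq0$. If $c\ne0$, then $n=3$, so $w$ is at least $-9$, the weight of $\xi^3$. In all cases $\lambda F$ thus has no term of weight above $w+1$. As $A$ has no monomial of weight $1$, this forces $\lambda\in\CC$. We now read \eqref{eq} in three weights.

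In weight $w+1$ it gives $\delta F_w=0$. So $F_w\in B$ by Lemma~\ref{frozen}. In particular $w\geq0$, and $c\,\xi^3$ does not contribute in the weights $w$ and $w-4$.

In weight $w$ it gives $\delta F_{w-1}=\lambda F_w$. Multiplying by $V$ and using Lemma~\ref{euler}, we find $\lambda xF_w\xi\in\delta R$. So $\lambda=0$ by Lemma~\ref{frozen}.

In weight $w-4$ it now gives $\delta F_{w-5}+\partial_xF_w=0$. Multiplying by $V$ and using Lemma~\ref{euler}, we find $wF_w\xi\in\delta R$. So $w=0$ by Lemma~\ref{frozen}.

The generators of $B$ have positive weights, so $F_w$ is constant and $n=0$. Thus $F$ is an element of $A$ whose top weight is $0$, that is, a constant.
\end{proof}

\subsection{The higher variational equations have none either}\label{higher}

Let $N_0\subset\SL_2$ be the stabilizer of the vector $(1,0)$, and let $N=N_0\ltimes U\subset G$. This group is unipotent. The map $(\xi,\eta)$ identifies $G/N$ with $\CC^2\smallsetminus\{0\}$, so the ring of invariants of $N$ acting by right translations is
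$$
\OO^N=R .
$$
Put $(\xi_2,\eta_2)=\partial_{s_1}^2g(0)$ and $W=\xi\eta_2-\eta\xi_2$. By \eqref{D}, $D\xi_2=\eta_2$ and $D\eta_2=12y\xi_2+12\xi^2$. Hence
\begin{equation}\label{DW}
DW=12\,\xi^3 .
\end{equation}

\begin{lemma}\label{character}
We have $W(g\circ h)=W(g)+W(h)$ for $g\in G$ and $h\in N$. Every algebraic homomorphism $\chi:N\to(\CC,+)$ which vanishes on $N_0$ is a multiple of $W|_N$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g\circ h$ leaves $(\xi,\eta)=dg(0)(1,0)$ unchanged and adds $dg(0)\,\partial_{s_1}^2h(0)$ to $(\xi_2,\eta_2)$. Since $\det dg(0)=1$, the formula follows. So $W|_N$ is a homomorphism. It vanishes on $N_0$ and takes the value $1$ at $(s_1,s_2+s_1^2/2)$.

The Lie algebra of $N$ is spanned by the Hamiltonian fields of $s_2^2$, which spans that of $N_0$, and of the monomials of degrees $3$ to $k+1$ in $s$. The Poisson brackets
$$
\{s_2^2,\ s_1^is_2^j\}=-2i\,s_1^{i-1}s_2^{j+1}\quad(i+j\ge3),\qquad
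\{s_1^3,\ s_1^is_2\}=3\,s_1^{i+2}\quad(i\geq2)
$$
show that all these monomials except $s_1^3$ lie in the derived algebra. So $\chi$ is determined by the value of its differential on $s_1^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check $(C_k)$. Let $\lambda\in A$ be such that $E=\{F\in\OO: DF=\lambda F\}$ is not zero. By (a), $E$ is stable under right translations, so it is a union of finite-dimensional algebraic $G$-modules. As $N$ is unipotent, $E^N\neq0$. But $E^N\subset R$, so Proposition~\ref{first}(1) gives $E^N=\CC$ and $\lambda=0$.

Suppose that $E\ne\CC$. Then $N$ fixes a nonzero vector of $E/\CC$. Choose an $\SL_2$-stable complement $E'$ of $\CC$ in $E$, and represent this vector by $F\in E'$. Then
$$
F(b,g\circ h)=F(b,g)+\chi(h)\qquad(h\in N)
$$
for an algebraic homomorphism $\chi:N\to(\CC,+)$, which is nonzero because $E^N=\CC$. For $h\in N_0$ the constant $\chi(h)$ lies in $E'$, so it is zero. By Lemma~\ref{character}, $\chi=cW|_N$ with $c\neq0$, and $F-cW\in\OO^N=R$. By \eqref{DW},
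$$
D(F-cW)=-12c\,\xi^3 ,
$$
contrary to Proposition~\ref{first}(2). So $E=\CC$.
\end{proof}

\section{Irreducibility of $P_1$}

In this section, differential fields are extensions of $(K,\partial_x,\partial_y,\partial_p)$. A \emph{nonconstant first integral} is an element $f$ of such a field with $Xf=0$ and $(\partial_yf,\partial_pf)\neq(0,0)$.

\subsection{Elementary extensions}

\begin{definition}\label{elementary}
An extension $M\subset L$ is elementary if $L$ is differentially generated over $M$ by elements $z_1,\dots,z_r$ with the following property. There are two $M$-independent derivations $\theta_1,\theta_2\in M\partial_x+M\partial_y+M\partial_p$ such that every $\theta_az_i$ is algebraic over $M(z_1,\dots,z_r)$.
\end{definition}

This covers all the steps allowed in the definition of a reducible foliation in \cite{Casale}.
\begin{itemize}
\item Algebraic extensions (which may be taken finite), extensions by solutions of integrable linear systems and strongly normal extensions \cite{Kolchin} are finitely generated as fields. Any $\theta_1,\theta_2$ will do.
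\item For the extension by a solution $z$ of $dz\wedge\omega=0$, where $\omega$ is a nonzero $1$-form over $M$, take a basis of $\ker\omega$.
\item For an extension which is strongly normal relative to one parameter $u\in M$, take a basis of $\ker du$.
\end{itemize}

\begin{theorem}\label{irred}
If $K=K_0\subset K_1\subset\dots\subset K_m$ is a tower of elementary extensions, then $K_m$ contains no nonconstant first integral of $X$. In particular $\F$ is irreducible.
\end{theorem}

\subsection{Growth of an extension and proof of Theorem \ref{irred}}

For a finite set $S$, let $S^{(k)}$ be the set of derivatives of order at most $k$ of its elements. We say that $L$ has \emph{linear growth} if the transcendence degree of $K(S^{(k)})$ over $K$ is $O(k)$ for every finite $S\subset L$.

\begin{lemma}\label{linear}
If $M$ has linear growth and $M\subset L$ is elementary, then $L$ has linear growth.
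\end{lemma}

\begin{proof}
After adding the $\theta_az_i$ to the list $z=(z_1,\dots,z_r)$, we may assume that $M(z)$ is stable under $\theta_1$ and $\theta_2$. Choose $\partial\in\{\partial_x,\partial_y,\partial_p\}$ independent of $\theta_1,\theta_2$. Then all first derivatives of the $z_i$ lie in $K(S,z,\partial z)$ for some finite $S\subset M$. Put $L_k=K(S^{(k)},z,\partial z,\dots,\partial^kz)$. The three derivations commute with $\partial$, so they map $L_k$ into $L_{k+1}$. The transcendence degree of $L_k$ over $K$ is $O(k)$. Any given finite subset of $L$ lies in some $L_j$ once $S$ is enlarged, and its derivatives of order at most $k$ then lie in $L_{j+k}$.
\end{proof}

\begin{proposition}\label{independent}
If $f\in L$ is a nonconstant first integral of $X$, then the derivatives $\partial_y^i\partial_p^jf$ with $i+j\ge1$ are algebraically independent over $K$.
\end{proposition}

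\begin{proof}
Fix $k\ge2$ and compute modulo terms of degree $>k$ in $s$. Let $u(s)=\sum u_{ij}s_1^is_2^j$ be the first component of $g^{-1}$, so that $u_{ij}\in\CC[G]$. Over any field containing $\CC$, every jet $u$ with $u(0)=0$ and $du(0)\neq0$ arises from a point of $G$, since the equation $\{u,u'\}=1$ has a formal solution $u'$ with $u'(0)=0$. In particular the $u_{ij}$, $1\le i+j\le k$, are algebraically independent over $K$. Put
$$
\hat f(s)=\sum_{i+j\geq1}\partial_y^i\partial_p^jf\ \frac{s_1^is_2^j}{i!\,j!},
$$
and let $\varepsilon:K[u_{ij}]\to L$ be the $K$-algebra homomorphism sending $u$ to $\hat f$. As $d\hat f(0)\ne0$, it extends to a homomorphism of $K$-algebras $K[G]\to L$. So $\ker\varepsilon$ generates a proper ideal of $K[G]$.

Applying $D$ to $u(g(s))=s_1$ gives $Du=-v\cdot\nabla_su$, by \eqref{D}. The Taylor expansion of $Xf=0$ in $(y,p)$ gives $X\hat f=-v\cdot\nabla_s\hat f$. Since $v(0)=0$, both equations make sense on $k$-jets, and $\varepsilon\circ D=X\circ\varepsilon$. The ideal generated by $\ker\varepsilon$ is therefore $D$-stable. We have proved $(C_k)$, so this ideal is zero by Lemma~\ref{simple}.
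\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
By Lemma~\ref{linear}, $K_m$ has linear growth. By Proposition~\ref{independent}, a nonconstant first integral has $k(k+3)/2$ algebraically independent derivatives of order at most $k$. It cannot lie in $K_m$.
\end{proof}

\end{document}
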